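\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\red}{red}
\newcommand{\sch}{\mathrm{SCH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\title[The least almost strongly compact cardinal]{The least almost strongly compact cardinal can be inaccessible and not weakly compact}
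\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
You and Yuan proved that the least almost strongly compact cardinal can have cofinality $\omega$, and so need not be strongly compact. Goldberg had shown that under $\sch$ there is no counterexample of uncountable cofinality. From a measurable limit of supercompact cardinals, we obtain a model in which the least $\omega_1$-strongly compact cardinal is almost strongly compact and inaccessible, but is not weakly compact. This answers the question left open by You and Yuan, and shows that $\sch$ cannot be removed from Goldberg's theorem.
\end{abstract}
\maketitle

\section{introduction}
A cardinal $\kappa$ is $\delta$-strongly compact if every $\kappa$-complete filter extends to a $\delta$-complete ultrafilter, and almost strongly compact if this holds for all uncountable $\delta<\kappa$. These notions come from the work of Bagaria and Magidor \cite{BMa,BMb}, who showed that the least $\omega_1$-strongly compact cardinal can be singular. Gitik \cite{Git20} showed that it can also be regular and not measurable. Boney and Brooke-Taylor asked whether the least \emph{almost} strongly compact cardinal has to be strongly compact (see \cite{Gol}).

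Two results are known. Goldberg \cite[Theorem 5.7]{Gol} proved that the answer is yes if this cardinal has uncountable cofinality and the Singular Cardinal Hypothesis ($\sch$) holds. You and Yuan \cite{YY} proved that the answer is no in general. In their model the least almost strongly compact cardinal is the supremum of an increasing $\omega$-sequence whose $n$-th term is the least $\delta_n$-strongly compact cardinal. Rinot, You and Yuan \cite{RYY} later produced further patterns, including a model in which the least $\delta$-strongly compact cardinal is singular for a proper class of $\delta$.

Such patterns cannot give an example of uncountable cofinality. In that case, by Fodor's lemma, the least almost strongly compact cardinal is already the least $\delta$-strongly compact cardinal for a single $\delta$. You and Yuan isolated the remaining case as follows.

\begin{question}[{\cite[Section 5]{YY}}]\label{q}
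Suppose that the least $\omega_1$-strongly compact cardinal is almost strongly compact. Must it be strongly compact?
\end{question}

We show that the answer is no. By Theorem \ref{main}, any measurable limit $\kappa$ of supercompact cardinals can be made both the least $\omega_1$-strongly compact and the least almost strongly compact cardinal, in such a way that $\kappa$ is inaccessible, $\kappa$ is not weakly compact, and $\diamondsuit_\kappa$ fails. So Goldberg's theorem is not provable without $\sch$. In contrast, he proved in $\mathrm{ZFC}$ that each later almost strongly compact limit cardinal of successor index and uncountable cofinality is strongly compact \cite[Theorem 5.8]{Gol}.

The constructions of \cite{Git20,YY} add a $\kappa$-Suslin tree with a $\delta$-ascent path. After taking an ultrapower by a measure on $\delta$, the ascent path yields a generic object that restores the compactness of $\kappa$. But the same tree rules out $\delta^+$-complete uniform ultrafilters on $\kappa$, so this cannot be done for all $\delta<\kappa$ at once. We keep the idea of storing a generic object modulo a filter, but we store it in the Cohen parts of a Prikry-type forcing with $\kappa$ many levels. Whenever a point is chosen at some level, the Cohen part of the preceding level is moved to a set of size less than $\kappa$. A $\delta$-complete ultrafilter then has to use all the levels above $\delta$, and we arrange a fixed point property of the measures, (S4) below, which makes this possible.

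Moving Cohen parts downwards is an idea from Gitik's forcing with overlapping extenders \cite{Git19}. Our measures contain dense sets of Cohen conditions, as with the guiding generics of \cite{FW}. Lemma \ref{hom} adapts Menas' proof \cite{Men} that a measurable limit of strongly compact cardinals is strongly compact. The argument against $\diamondsuit_\kappa$ follows Woodin's argument for Radin forcing (see \cite{BN}).

\subsection*{The structure of the paper}
Section \ref{sec2} lists the results we quote and proves two lemmas on normal measures. In Section \ref{sec3} we construct the forcing and prove its Prikry property. Section \ref{sec4} analyses the extension and answers Question \ref{q}. Section \ref{sec5} contains two questions.

\section{preliminaries}\label{sec2}
\subsection{Large cardinals}
For standard facts on large cardinals we refer to \cite{Kan}. We use two results on $\delta$-strong compactness.

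\begin{theorem}[\cite{Usu}]\label{usuba}
Let $\delta\le\kappa$ be uncountable cardinals. Then $\kappa$ is $\delta$-strongly compact if and only if every regular $\theta\ge\kappa$ carries a $\delta$-complete uniform ultrafilter.
\end{theorem}

\begin{theorem}[\cite{BMb}]\label{bm}
If $\mu$ is a singular strong limit cardinal above an $\omega_1$-strongly compact cardinal, then $2^\mu=\mu^+$.
\end{theorem}

\subsection{Coordinates}
For a filter $F$, we write $\forall^F z\,\varphi(z)$ for $\{z\mid\varphi(z)\}\in F$. For sequences $s$ of length $n$, ``for $F$-almost all $s$'' means $\forall^F s_0\cdots\forall^F s_{n-1}$.

Let $E$ be a normal measure on $\nu$. Put $I_0=\nu$. Let $I_{n+1}$ be the set of $E$-classes of those functions from $\nu$ to $I_n$ that are not constant on a set in $E$. We regard these sets as pairwise disjoint, and call the members of $I=I(E)=\bigcup_n I_n$ \emph{coordinates}. Note that $|I_1|>\nu$.

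Fix a representative $z\mapsto b(z)$ of each $b\in I\setminus I_0$. We only use representatives almost everywhere, so their choice does not matter. For $b\in I_n$ and $x\in\nu^m$ with $m\le n$, let $b(x)=b(x_0)\cdots(x_{m-1})\in I_{n-m}$. If $b\ne b'$ are in $I_n$, then $b(x)\ne b'(x)$ for almost all $x\in\nu^n$.

Given $c\subseteq I$ and $d\subseteq I\setminus I_0$, let $\iota_z:c\sqcup d\to I$ be the map on the disjoint union which is the identity on $c$ and sends $b\in d$ to $b(z)$.

\begin{lemma}\label{template}
If $|c|,|d|<\nu$, then $\iota_z$ is injective for almost all $z$. Moreover, if $\chi<\nu$ and $d_z\in[I]^{\le\chi}$ for $z<\nu$, then there are $c,d$ of size at most $\chi$ such that $\iota_z$ is a bijection onto $d_z$ for almost all $z$.
\end{lemma}
\begin{proof}
The first assertion follows from $\nu$-completeness. For the second, we may assume that $|d_z|$ has a constant value $\chi'$. Write $d_z=\{f_i(z)\mid i<\chi'\}$. Each $f_i$ takes almost all its values in a single $I_n$. So it is constant almost everywhere, or it represents a member of $I_{n+1}$. Let $c$ be the set of these constants and $d$ the set of these classes, and use $\nu$-completeness again.
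\end{proof}

\begin{lemma}\label{rowbottom}
For every $d\in[I]^{<\nu}$ there is an $H\in E$ such that $(b,x)\mapsto b(x)$ is injective on the pairs where $b\in d$, $x$ is an increasing, possibly empty, sequence from $H$, and $b(x)$ is defined.
\end{lemma}
\begin{proof}
By Rowbottom's theorem, take $H\in E$ such that for $b,b'\in d$ and $x,x'$ from $H$, the truth of $b(x)=b'(x')$ depends only on $b,b'$ and the order pattern of $x,x'$. Suppose that $b(x)=b'(x')$ and $(b,x)\ne(b',x')$, with $|x|+|x'|$ minimal. Then $x,x'$ are not both empty. Let $y$ be their largest entry, say $x=\bar x\cat y$. The equation stays true if $y$ is replaced by any larger member of $H$. If $y$ does not occur in $x'$, then $b(\bar x)$ is the class of a constant function, which is impossible. If $x'=\bar x'\cat y$, then $b(\bar x)=b'(\bar x')$, contrary to minimality.
\end{proof}

\section{the forcing}\label{sec3}
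From now on, $\kappa$ is a measurable limit of supercompact cardinals, and $D$ is a normal measure on $\kappa$. Fix supercompact cardinals $\langle\kappa_\xi\mid\xi<\kappa\rangle$ below $\kappa$ such that
\[
\mu_\xi:=\sup_{\beta<\xi}\kappa_\beta<\kappa_\xi.
\]

A \emph{system of length} $\ell(v)=\xi\le\kappa$ will be a pair $v=\langle D_v,\langle U^v_\beta\mid\beta<\xi\rangle\rangle$. Here $D_v$ is a normal measure on a cardinal $\nu_v\le\kappa$ which is above $\kappa_\beta$ for all $\beta<\xi$, and the $U^v_\beta$ are ultrafilters as in Definition \ref{system}. A \emph{node} is a system $v$ of length $\xi<\kappa$ with $\mu_\xi<\nu_v<\kappa_\xi$. We write $I(v)$ and $I_n(v)$ for the coordinates of $D_v$. The first subsection uses only $D_v$ and $\ell(v)$.

\subsection{Arrows}
\begin{definition}
Let $u$ be a node and $v$ a system with $\alpha=\ell(u)<\ell(v)$. Let $F_u$ be the filter of co-bounded sets $X\subseteq\kappa_\alpha$ such that $X\cap\nu_u\in D_u$.
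\begin{enumerate}
\item An \emph{arrow} from $v$ to $u$ is a function $q$ on $\kappa_\alpha^{<\omega}$ such that each $q(s)$ is a partial function from $I_{|s|}(v)$ to $\nu_u$.
\item We put $\supp(q)=\bigcup_s\dom q(s)$, and $(q\res d)(s)=q(s)\res d$.
\item $q$ is \emph{small} if $|\supp(q)|\le\kappa_\alpha$. The set of small arrows is $Q(u,v)$.
\item $q\supseteq r$ means that $q(s)\supseteq r(s)$ for all $s$.
\item $q\le r$ means that for each $n$, $q(s)\supseteq r(s)$ for $F_u$-almost all $s\in\kappa_\alpha^n$.
\end{enumerate}
\end{definition}

All forcing terminology for $Q(u,v)$ refers to the preorder $\le$. If $q\le r$, then $q$ is equivalent to an arrow $q'\supseteq r$: replace $q(s)$ by $r(s)$ wherever the inclusion fails.

\begin{lemma}\label{basic}
In $Q(u,v)$, an intersection of $\kappa_\alpha$ many dense open sets is dense, and every antichain has size at most $2^{\kappa_\alpha}$.
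\end{lemma}
\begin{proof}
Dense open sets can be met along a $\subseteq$-increasing sequence, and the pointwise union of such a sequence of length at most $\kappa_\alpha$ is small. By the $\Delta$-system lemma, among $(2^{\kappa_\alpha})^+$ small arrows there are two that agree on the intersection of their supports. These are compatible.
\end{proof}

Let $r$ be an arrow from $v$ to $u$. Its \emph{skeleton} $\hat r$ is the partial map from $I(v)$ to $I(u)$ which sends $b\in I_n(v)$ to $c\in I_n(u)$ if
\[
r(s)(b)=c(s)\quad\text{for $D_u$-almost all }s\in\nu_u^n.
\]
If $r'\le r$, then $\hat r'\supseteq\hat r$. We say that $r$ \emph{separates} $d$ if $\hat r$ is defined and injective on $d$.

For an arrow $q$ from $u$ to $t$, define an arrow $q\circ r$ from $v$ to $t$ by
\[
(q\circ r)(s)=q(s)\circ\hat r.
\]
Its skeleton is $\hat q\circ\hat r$, so composition is associative. It is also monotone in both arguments. A composite of small arrows need not be small. However,
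\begin{equation}\label{restrict}
q\circ r\le q_0\ \text{ and }\ \supp(q_0)\subseteq d\quad\Longrightarrow\quad q\circ(r\res d)\le q_0.
\end{equation}
If $q_0\in Q(t,v)$ and $r$ separates $d=\supp(q_0)$, define $q_0/r\in Q(t,u)$ by $(q_0/r)(s)=q_0(s)\circ(\hat r\res d)^{-1}$. Then
\begin{equation}\label{transfer}
q\circ r\le q_0\iff q\le q_0/r.
\end{equation}

Finally, for $q\in Q(u,v)$, $y<\kappa_{\ell(u)}$ and $z<\nu_v$, define the \emph{shift} $q^{y,z}$ by
\[
q^{y,z}(s)=q(s)\cup\{\langle b(z),q(y\cat s)(b)\rangle\mid b\in\dom q(y\cat s)\}.
\]
By Lemma \ref{template}, for $D_v$-almost all $z$ this is a small arrow for every $y$. Clearly $q^{y,z}\supseteq q$.

\begin{lemma}\label{shift}
Let $m\ge1$, let $q_i\in Q(u_i,u_{i+1})$ for $i<m$, and let $r\in Q(u_0,u_m)$. If $q_0\circ\dots\circ q_{m-1}\le r$, then
\[
\forall^{F_{u_0}}z_0\,\forall^{D_{u_1}}z_1\cdots\forall^{D_{u_m}}z_m\quad
q_0^{z_0,z_1}\circ\dots\circ q_{m-1}^{z_{m-1},z_m}\le r^{z_0,z_m}.
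\]
\end{lemma}
\begin{proof}
Since $F_{u_0}$ is countably complete, $F_{u_0}$-almost every $z_0$ has the property that for each $n$ and almost all $s$ of length $n$,
\begin{equation}\label{tail}
(q_0\circ\dots\circ q_{m-1})(z_0\cat s)\supseteq r(z_0\cat s).
\end{equation}
This gives the case $m=1$.

Let $m=2$. Suppose $b\in\supp(r)\setminus I_0(u_2)$ and $\hat q_1(b)=c$. By the definition of $\hat q_1$, for almost all $z_1$ and $z_2$ the skeleton of $q_1^{z_1,z_2}$ sends $b(z_2)$ to $c(z_1)$. Since $|\supp(r)|<\nu_{u_1}$, this holds for all such $b$ at once. If $s$ satisfies \eqref{tail} and $b\in\dom r(z_0\cat s)$, then $c=\hat q_1(b)$ is defined, and
\[
(q_0^{z_0,z_1}\circ q_1^{z_1,z_2})(s)(b(z_2))=q_0^{z_0,z_1}(s)(c(z_1))=q_0(z_0\cat s)(c)=r(z_0\cat s)(b).
\]
Also $q_0^{z_0,z_1}\circ q_1^{z_1,z_2}\le q_0\circ q_1\le r$. These two facts give the conclusion.

For $m>2$, let $r'=(q_1\circ\dots\circ q_{m-1})\res\supp(r)$. Apply the case $m=2$ to $q_0\circ r'\le r$, and the induction hypothesis to $q_1\circ\dots\circ q_{m-1}\le r'$.
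\end{proof}

\begin{lemma}\label{dense}
Let $q\in Q(u,v)$, and let $\mathcal D_z\subseteq Q(u,v)$ be dense open for $z<\nu_v$. There is a small $q'\supseteq q$ such that for $D_v$-almost all $z$ and all $y<\kappa_{\ell(u)}$, we have $(q')^{y,z}\in\mathcal D_z$.
\end{lemma}
\begin{proof}
Shifts are monotone with respect to $\supseteq$. So we may treat the ordinals $y$ one after another, taking unions at limit stages and at the end. Fix $y$.

For almost all $z$, choose $r_z\in\mathcal D_z$ with $r_z\supseteq q^{y,z}$. Apply Lemma \ref{template} to the sets $\supp(r_z)$. There are fewer than $\nu_v$ possibilities for the pullback of $r_z$ along $\iota_z$, so it is constant almost everywhere. Thus there are partial functions $r^0(s)$ on $I_{|s|}(v)$ and $r^1(s)$ on $I_{|s|+1}(v)$ such that for almost all $z$ and all $s$,
\[
r_z(s)=r^0(s)\cup\{\langle b(z),r^1(s)(b)\rangle\mid b\in\dom r^1(s)\}.
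\]
Since $r_z\supseteq q^{y,z}$, the first part of Lemma \ref{template} gives $r^0(s)\supseteq q(s)$ and $r^1(s)\supseteq q(y\cat s)$. Put $q'(y\cat s)=r^1(s)$ for all $s$, and put $q'(s)=r^0(s)$ if $s$ does not begin with $y$. Then $q'\supseteq q$. For almost all $z$, the arrows $(q')^{y,z}$ and $r_z$ agree at every $s$ that does not begin with $y$. Hence $(q')^{y,z}\le r_z$.
\end{proof}

\subsection{Systems}
We define systems by recursion on their length. It will be clear that nodes of length $\alpha$ belong to $V_{\kappa_\alpha}$.

For $\alpha<\ell(v)$, let $\Omega_\alpha(v)$ be the set of pairs $(t,q)$ where $t$ is a node of length $\alpha$ and $q$ is an arrow from $v$ to $t$. A pair is small if its arrow is. A set $A\subseteq\Omega_\alpha(v)$ is \emph{open} if it is generated by a set $A_0$ of at most $2^{\kappa_\alpha}$ small pairs, that is,
\[
A=\{(t,q)\mid q\le q_0\text{ for some }(t,q_0)\in A_0\}.
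\]
We call the union $d$ of the supports occurring in $A_0$ a \emph{support} of $A$. Then $|d|\le2^{\kappa_\alpha}$, and whether $(t,q)\in A$ depends only on $t$ and $q\res d$. At most $2^{\kappa_\alpha}$ small pairs are supported in a given set of this size. It follows that an intersection of at most $\kappa_\alpha$ open sets is open.

If $r$ is an arrow from $v$ to $u$ and $\alpha<\ell(u)$, let
\[
A/r=\{(t,q)\in\Omega_\alpha(u)\mid(t,q\circ r)\in A\}.
\]
This set is open, being generated by small pairs supported in $\hat r[d]$. It depends only on $\hat r\res d$, it grows when $r$ is strengthened, and $(A/r)/r'=A/(r'\circ r)$.

\begin{definition}\label{system}
A pair $v$ as above is a \emph{system} if for each $\beta<\ell(v)$, $U^v_\beta$ is a $\kappa_\beta$-complete ultrafilter on $\Omega_\beta(v)$ which concentrates on small pairs and has the following properties. Here ``almost all $(t,r)$'' refers to $U^v_\beta$.
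\begin{enumerate}
\item[(S1)] If $\mathcal A_t$ is a maximal antichain of $Q(t,v)$ for each node $t$ of length $\beta$, then the open set generated by $\{(t,r)\mid r\in\mathcal A_t\}$ is in $U^v_\beta$.
\item[(S2)] If $d\in[I(v)]^{<\kappa_\beta}$, then $r$ separates $d$ for almost all $(t,r)$.
\item[(S3)] Let $\alpha<\beta$. If $A\in U^v_\alpha$ is open, then $A/r\in U^t_\alpha$ for almost all $(t,r)$. Conversely, given open sets $A(t,r)\in U^t_\alpha$, there is an open $A\in U^v_\alpha$ with $A/r=A(t,r)$ for almost all $(t,r)$. Given a node $u$ of length $\alpha$ and arrows $q(t,r)\in Q(u,t)$, there is a $q\in Q(u,v)$ with $q/r=q(t,r)$ for almost all $(t,r)$.
\item[(S4)] If $A_z\in U^v_\beta$ is open for each $z<\nu_v$, then almost all $(t,r)$ satisfy
\[
\forall^{D_t}y\ \forall^{D_v}z\quad(t,r^{y,z})\in A_z.
\]
\end{enumerate}
\end{definition}

\begin{remark}\label{persistent}
Call a set $X$ of small pairs \emph{persistent} if $(t,r')\in X$ whenever $(t,r)\in X$ and $r'\le r$ is small. If such an $X$ is in $U^v_\beta$, then some open set in $U^v_\beta$ is generated by members of $X$. Otherwise some open set in $U^v_\beta$ is disjoint from $X$. To see this, apply (S1) to antichains each of whose members either lies in $X$ or has no extension in $X$. The sets of small pairs described in (S2), in the first assertion of (S3), and in (S4) are persistent. For (S4) this is the case $m=1$ of Lemma \ref{shift}.
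\end{remark}

We write $v\res\xi$ for the system $\langle D_v,\langle U^v_\beta\mid\beta<\xi\rangle\rangle$.

\begin{proposition}\label{exists}
There is a system $w$ of length $\kappa$ with $D_w=D$. Moreover, for each $\xi<\kappa$,
\[
U^w_\xi=\{X\mid(w\res\xi,k_\xi)\in j_\xi(X)\},
\]
where $j_\xi:V\to M_\xi$ has critical point $\kappa_\xi$, $V_{\kappa+\omega\cdot2}\subseteq M_\xi$, and $\hat k_\xi(j_\xi(b))=b$ for all $b\in I(w)$.
\end{proposition}
\begin{proof}
Let $I=I(D)$ and $\lambda=|V_{\kappa+\omega\cdot2}|$. Suppose that the system $w\res\xi$ has been defined. Let $j=j_\xi:V\to M$ be a $\lambda$-supercompactness embedding with critical point $\kappa_\xi$, and put $\delta=j(\kappa_\xi)>\lambda$. The nodes of length less than $\xi$ are the same in $V$ and $M$, and (S1)--(S4) for $w\res\xi$ are absolute to $M$. Since $\mu_\xi<\kappa<\delta$, the system $w\res\xi$ is a node in $M$.

We look for $k_\xi$ among the small arrows of $M$ to this node, with coordinates in $j(I)$. These are functions on $\delta^{<\omega}$ whose supports have size at most $\delta$ in $M$.

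For $z<\kappa$, let $e_z$ be the map $b\mapsto b(z)$ on $I\setminus I_0$, and let
\[
\varepsilon_z=\bigcup\{j(e_z\res d)\mid d\in[I\setminus I_0]^{<\kappa},\ e_z\res d\text{ is injective}\}.
\]
This is a restriction of $j(e_z)$, it is at most $\lambda$-to-one, and $\langle\varepsilon_z\mid z<\kappa\rangle\in M$. Call a small arrow $k\in M$ \emph{coherent} if
\[
k(z\cat s)=k(s)\circ\varepsilon_z\quad\text{for all }z<\kappa\text{ and }s\in\delta^{<\omega}.
\]
Call $s$ \emph{free} if $s=\emptyset$ or $s_0\ge\kappa$. Any assignment in $M$ of values $k(s)$ of size at most $\delta$ to the free sequences extends uniquely to a coherent arrow. The union of a $\subseteq$-increasing sequence of at most $\lambda$ coherent arrows is in $M$ and is coherent.

\begin{claim}\label{extend}
If $k$ is coherent, $k'\supseteq k$ is small, and $d\in[I]^{<\kappa}$, then there is a coherent $k''\supseteq k$ with $k''\le k'\res j(d)$.
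\end{claim}
\begin{proof}
Take $H\in D$ for $d$ as in Lemma \ref{rowbottom}. For an increasing finite sequence $x$ from $H$, let $e^x$ be the map $b\mapsto b(x)$ on $d\cap\bigcup_{n\ge|x|}I_n$. These maps are injective and have pairwise disjoint ranges. By injectivity, $j(e^x)$ is a restriction of $\varepsilon_{x_{|x|-1}}\circ\dots\circ\varepsilon_{x_0}$. Let $k''$ be the coherent arrow whose value at a free $s$ is
\[
k''(s)=k(s)\cup\bigcup_x k'(x\cat s)\circ j(e^x)^{-1}.
\]
This is a function. Indeed, the terms indexed by different $x$ have disjoint domains, and each is compatible with $k(s)$ because $k'(x\cat s)\supseteq k(x\cat s)\supseteq k(s)\circ j(e^x)$.

Clearly $k''\supseteq k$. For $x$ as above and free $s$,
\[
k''(x\cat s)\supseteq k''(s)\circ j(e^x)\supseteq k'(x\cat s)\res j(d).
\]
For each $\gamma<\kappa$, the set $(H\setminus\gamma)\cup[\kappa,\delta)$ is in $F_{w\res\xi}$. So almost every sequence has the form $x\cat s$, and $k''\le k'\res j(d)$.
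\end{proof}

Start with the coherent arrow $k$ such that $k(\emptyset)=\{\langle j(\gamma),\gamma\rangle\mid\gamma<\kappa\}$ and all other free values are empty. Then $k(x)(j(b))=b(x)$ for $b\in I_n$ and $x\in\kappa^n$, so $\hat k(j(b))=b$.

There are at most $\lambda$ open sets $A$ as in (S1) for $\beta=\xi$, and we treat them in turn. Given the current $k$, there is a small $k'\supseteq k$ with $(w\res\xi,k')\in j(A)$. Claim \ref{extend}, applied to a support of $A$, gives a coherent $k''\supseteq k$ with $(w\res\xi,k'')\in j(A)$. Take unions at limit stages. Let $k=k_\xi$ be the final union, and define $U^w_\xi$ as in the statement. Then (S1) holds. So does (S2), since $j(d)=j[d]$ for $|d|<\kappa_\xi$.

Let $\alpha<\xi$. As $2^{\kappa_\alpha}<\kappa_\xi$, for every small $(u,q)\in\Omega_\alpha(w)$ and every open $A\subseteq\Omega_\alpha(w)$ we have
\begin{equation}\label{back}
j(q)/k=q\quad\text{and}\quad j(A)/k=A.
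\end{equation}
The second equation follows from the first and \eqref{transfer}. Now (S3) follows. For its last two assertions, take the value at $(w\res\xi,k)$ of the $j$-image of the given function.

It remains to prove (S4). Apply Lemma \ref{template} to supports of the sets $A_z$, obtaining $c,d$ and $\iota_z$. For an arrow $r$, write $r\iota_z$ for the function $s\mapsto r(s)\circ\iota_z$. There are fewer than $\kappa$ possibilities for $\{(t,r\iota_z)\mid(t,r)\in A_z\}$. Hence there is a single set $A^*$ such that for almost all $z$,
\[
(t,r)\in A_z\iff(t,r\iota_z)\in A^*\qquad\text{for all }(t,r).
\]
Let $r^y(s)$ be the partial function on $c\sqcup d$ given by $r(s)$ on $c$ and by $r(y\cat s)$ on $d$. If $r$ is small, then $r^{y,z}\iota_z\supseteq r^y$ for almost all $z$. So it suffices to show that almost all $(t,r)$ satisfy $\forall^{D_t}y\ (t,r^y)\in A^*$. This means that
\[
\forall^Dy\quad(w\res\xi,k^y)\in j(A^*).
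\]
For almost all $y$, the map $e_y$ is injective on $d$, and then $k^y=k\,j(\iota_y)$ by coherence. Since $(w\res\xi,k)\in j(A_y)$, we are done.
\end{proof}

\subsection{The poset and its Prikry property}
Let $v$ be a system and $J\subseteq\ell(v)$ an interval. A \emph{supply} for $v$ on $J$ is a sequence $\vec A=\langle A_\beta\mid\beta\in J\rangle$ of open sets $A_\beta\in U^v_\beta$ such that $A_\alpha/r\in U^t_\alpha$ whenever $\alpha<\beta$ are in $J$ and $(t,r)\in A_\beta$. For such $(t,r)$, the sequence $\vec A/r=\langle A_\alpha/r\mid\alpha\in J\cap\beta\rangle$ is a supply for $t$. The intersection of two supplies is a supply. Any sequence of open sets $A_\beta\in U^v_\beta$ can be shrunk to a supply, by recursion on $\beta$, using (S3) and Remark \ref{persistent}.

\begin{definition}\label{poset}
A condition $p\in\PP_v$ consists of:
\begin{itemize}
\item systems $u_0,\dots,u_m=v$ of increasing lengths, the \emph{members} of $p$, where $u_i$ is a node for $i<m$;
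\item arrows $q_i\in Q(u_i,u_{i+1})$ for $i<m$;
\item a supply for $u_0$ on $[0,\ell(u_0))$, and for each $i<m$ a supply for $u_{i+1}$ on $(\ell(u_i),\ell(u_{i+1}))$.
\end{itemize}
We write $A^p_\beta$ for the set at level $\beta$, and $q^p(u_i,u_k)=q_i\circ\dots\circ q_{k-1}$. We let $p'\le p$ if:
\begin{enumerate}
\item every member of $p$ is a member of $p'$;
\item $q^{p'}(t,u)\le q^p(t,u)$ for consecutive members $t,u$ of $p$;
\item if $t$ is a member of $p'$ but not of $p$, and $u$ is the first member of $p$ after $t$, then $(t,q^{p'}(t,u))\in A^p_{\ell(t)}$;
\item if $A^{p'}_\beta$ is defined, and $t$ and $u$ are the first members of length greater than $\beta$ in $p'$ and $p$ respectively, then $A^{p'}_\beta\subseteq A^p_\beta/q^{p'}(t,u)$. For $t=u$ this means $A^{p'}_\beta\subseteq A^p_\beta$.
\end{enumerate}
\end{definition}

The order is transitive because composition is associative and monotone. If $u$ is a member of $p$, let $p\res u\in\PP_u$ be the part of $p$ up to $u$. The cone below $p$ is the product of the cone below $p\res u$ and a poset of upper parts. So a generic filter containing $p$ induces a generic filter for $\PP_u$. If $u$ is a node, then $|\PP_u|<\kappa_{\ell(u)}$.

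We write $\bar p\cat(q,\vec A)$ for the condition in $\PP_v$ with lower part $\bar p\in\PP_u$, last arrow $q\in Q(u,v)$ and last supply $\vec A$. If $(t,r)\in A_\beta$ is small and $r$ separates $\supp(q)$, then
\begin{equation}\label{insert}
\bar p\cat(q/r,\vec A/r)\cat(r,\vec A\res(\beta,\ell(v)))\le\bar p\cat(q,\vec A).
\end{equation}
The same can be done in any other interval. Thus for each $\beta<\ell(v)$, the conditions with a member of length $\beta$ are dense.

\begin{lemma}\label{cc}
If $\ell(v)=\xi<\kappa$ is a limit ordinal, then $\PP_v$ is $\mu_\xi^+$-c.c.
\end{lemma}
\begin{proof}
There are at most $\mu_\xi$ lower parts $\bar p$. Conditions with the same lower part and compatible last arrows are compatible. Now use Lemma \ref{basic}.
\end{proof}

We say that $(q,\vec A)$ \emph{reduces} a $\PP_v$-name $\sigma$ to a $\PP_u$-name $\tau$ if $\bar p\cat(q,\vec A)\Vdash\sigma=\tau$ for all $\bar p\in\PP_u$, where $\tau$ is evaluated by the induced generic filter. This is preserved by strengthening $q$ and by shrinking $\vec A$.

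\begin{proposition}\label{prikry}
Let $u$ be a node with $\alpha=\ell(u)<\ell(v)$, and let $\sigma$ be a $\PP_v$-name for a subset of the ground model set $V_{\kappa_\alpha}$. The set of $q\in Q(u,v)$ such that some $(q,\vec A)$ reduces $\sigma$ to a $\PP_u$-name is dense open.
\end{proposition}
\begin{proof}
By Lemma \ref{basic} and the completeness of $U^v_\beta$ for $\beta>\alpha$, it is enough to reduce the truth value of one statement $\varphi$. Put $\varphi^0=\varphi$ and $\varphi^1=\neg\varphi$. For a node $t$ with $\ell(t)<\ell(v)$ and $r\in Q(t,v)$, let
\[
R^i(t,r)=\{\bar p\in\PP_t\mid\bar p\cat(r,\vec A)\Vdash\varphi^i\text{ for some }\vec A\}.
\]
These sets grow when $r$ is strengthened. By Lemma \ref{basic}, there is a maximal antichain $\mathcal A_t$ of arrows below which both sets are constant. An arrow $r$, small or not, lies below at most one $r_0\in\mathcal A_t$. If it does, put $R^i(t,r)=R^i(t,r_0)$. Let $O_\beta\in U^v_\beta$ be the open set generated by these antichains. For each $r_0\in\mathcal A_t$ and each element of $R^i(t,r_0)$, fix a witnessing supply. At most $2^{\kappa_\beta}$ supplies are fixed for nodes of length $\beta$.

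\begin{claim}\label{null}
Let $\ell(u')<\beta<\ell(v)$, $q\in\mathcal A_{u'}$ and $\bar p\in\PP_{u'}\setminus R^i(u',q)$. Let $X$ be the set of small $(t,r)\in O_\beta$ for which there are $q'\in Q(u',t)$ and $\vec B$ with $q'\circ r\le q$ and $\bar p\cat(q',\vec B)\in R^i(t,r)$. Then $X\notin U^v_\beta$.
\end{claim}
\begin{proof}
Suppose otherwise, and choose witnesses for each $(t,r)\in X$. By (S3) and $\kappa_\beta$-completeness, almost everywhere they have the form $q^*/r$ and $\vec B^*/r$, for a fixed $q^*\in Q(u',v)$ and fixed open sets $B^*_\gamma\in U^v_\gamma$, $\ell(u')<\gamma<\beta$. Let $d$ be the union of supports of $q$, $q^*$ and the $B^*_\gamma$. Then $|d|<\kappa_\beta$. By considering one such $(t,r)$ where $r$ separates $d$, we get $q^*/r\le q/r$, and hence $q^*\le q$.

Let $Y$ be the set of small $(t,r)\in O_\beta$ such that $r$ separates $d$ and
\[
\bar p\cat(q^*/r,\vec B^*/r)\in R^i(t,r).
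\]
Then $Y$ is persistent and belongs to $U^v_\beta$. Choose a supply $\vec C$ on $(\ell(u'),\ell(v))$ as follows. Below $\beta$ it is contained in $\vec B^*$. The set $C_\beta$ is contained in an open set generated by members of $Y$. Above $\beta$ it is contained in all the supplies fixed for nodes of length $\beta$.

Let $p\le\bar p\cat(q^*,\vec C)$ have a member $t$ of length $\beta$. Then $q^p(t,v)\le r$ for some $(t,r)\in Y$. The skeletons of these two arrows agree on $d$, so $p\res t\le\bar p\cat(q^*/r,\vec B^*/r)$. By the choice of $\vec C$ above $\beta$, the condition $p$ forces $\varphi^i$. Such $p$ are dense below $\bar p\cat(q^*,\vec C)$. Hence $\bar p\in R^i(u',q^*)=R^i(u',q)$, a contradiction.
\end{proof}

For each $\beta$ there are fewer than $\kappa_\beta$ sets $X$ as in the claim, and they are persistent. So there is a supply $\vec A$ on $(\alpha,\ell(v))$ such that $A_\beta\subseteq O_\beta$ is disjoint from all of them. Let $q\in\mathcal A_u$ and $\bar p\in\PP_u$, and take $p\le\bar p\cat(q,\vec A)$ forcing some $\varphi^i$. We show by downward induction that
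\[
p\res t\in R^i(t,q^p(t,v))
\]
for each member $t\ne v$ of $p$ from $u$ on. This is clear for the last such member. Suppose that it holds for $t\ne u$, and let $u'$ be the preceding member. Let $q'\in\mathcal A_{u'}$ lie above $q^p(u',v)$. By \eqref{restrict}, there is a small restriction $r$ of $q^p(t,v)$ with $(t,r)\in A_{\ell(t)}$ and $q^p(u',t)\circ r\le q'$. If $p\res u'\notin R^i(u',q')$, then $(t,r)$ lies in one of the sets $X$, which is impossible. This completes the induction.

Thus $p\res u\in R^i(u,q)$, and so $R^0(u,q)\cup R^1(u,q)$ is dense in $\PP_u$. If $\vec A'$ is contained in all the witnessing supplies for these two sets, then $(q,\vec A')$ reduces the truth value of $\varphi$. Since $q\in\mathcal A_u$ was arbitrary, the proposition follows.
\end{proof}

\section{main theorems}\label{sec4}
Let $w$ be given by Proposition \ref{exists}, let $\PP=\PP_w$, and let $G$ be $\PP$-generic over $V$.

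\begin{theorem}\label{main}
Suppose that $\kappa$ is a measurable limit of supercompact cardinals. Then in the generic extension $V[G]$:
\begin{enumerate}
\item $\kappa$ is inaccessible and almost strongly compact;
\item no cardinal below $\kappa$ is $\omega_1$-strongly compact;
\item $\kappa$ is not weakly compact, and $\diamondsuit_\kappa$ fails.
\end{enumerate}
In particular, $\kappa$ is both the least $\omega_1$-strongly compact and the least almost strongly compact cardinal, and it is not strongly compact.
\end{theorem}

For $\xi\le\kappa$, let $v_\xi$ be the unique system of length $\xi$ which is a member of a condition in $G$, and let $G_\xi$ be the induced $\PP_{v_\xi}$-generic filter. Apply Proposition \ref{prikry} successively to the arrows of a condition, from the last one downwards. This shows that for $\xi<\kappa$,
\begin{equation}\label{subsets}
\mathcal P(\kappa_\xi)\cap V[G]\subseteq V[G_\xi].
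\end{equation}
Since $|\PP_{v_\xi}|<\kappa_\xi$, each $\kappa_\xi$ is inaccessible in $V[G]$, and $\kappa$ is a strong limit cardinal there.

\subsection{Almost strong compactness}
Fix $\eta<\kappa$ and a cardinal $\theta\ge\kappa$ that is regular in $V$. We construct in $V[G]$ a $\kappa_\eta$-complete ultrafilter on $\theta$ containing all final segments.

Let $\BB_v$ be the Boolean completion of $\PP_v$. Let $\PP^\eta$ be the dense open set of conditions in $\PP$ with a member of length $\eta$. If $p=\bar p\cat(q,\vec A)\in\PP^\eta$ and all members of $\bar p$ have length less than $a<\kappa$, put
\[
p[a]=\bar p\cat(q,\vec A\res a)\in\PP_{w\res a}.
\]
This operation preserves the order wherever it is defined.

\begin{lemma}\label{hom}
In $V$, for each $a<\kappa$ there is a $\kappa_a$-complete homomorphism $h_a$ from the product algebra $(\BB_w)^\theta$ to $\BB_{w\res a}$ such that:
\begin{enumerate}
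\item $h_a(f)=1$ if $f(\gamma)=1$ for all large $\gamma<\theta$;
\item $h_a(f)\ge p[a]$ if $f$ has constant value $p\in\PP^\eta$ and $p[a]$ is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a small pair $(t,r)\in\Omega_a(w)$. For $x\in\BB_w$, $y\in\BB_t$ and $r'\in Q(t,w)$, write $\red(x,r')=y$ if some $(r',\vec A)$ reduces the truth value of $x\in\dot G$ to that of $y\in\dot G_a$. There is at most one such $y$. For fixed $x$, it exists for a dense open set of $r'$, by Proposition \ref{prikry}. For fixed $r'$, the partial map $\red(\cdot,r')$ respects complements and meets of fewer than $\kappa_a$ elements.

Consider the following subsets of $\theta\times Q(t,w)$, for $f\in(\BB_w)^\theta$ and $\gamma_0<\theta$:
\[
\{(\gamma,r')\mid\gamma>\gamma_0,\ r'\le r,\ \red(f(\gamma),r')\text{ is defined}\}.
\]
By Lemma \ref{basic}, they generate a proper $\kappa_a$-complete filter. As $\kappa_a$ is strongly compact, this filter extends to a $\kappa_a$-complete ultrafilter. Since $|\BB_t|<\kappa_a$, the value $\red(f(\gamma),r')$ is constant on a set in the ultrafilter. Call it $h_{t,r}(f)$. Then $h_{t,r}$ is a $\kappa_a$-complete homomorphism into $\BB_t$ satisfying (1).

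Suppose $f$ has constant value $p=\bar p\cat(q,\vec A)$, $(t,r)\in A_a$, and $r$ separates $\supp(q)$. Then \eqref{insert} gives $h_{t,r}(f)\ge\bar p\cat(q/r,\vec A/r)$.

Let $h_a(f)$ be the value at $(w\res a,k_a)$ of the $j_a$-image of the function $(t,r)\mapsto h_{t,r}(f)$. The critical point of $j_a$ is $\kappa_a$, and $M_a$ computes $\BB_{w\res a}$ correctly. So $h_a$ is a $\kappa_a$-complete homomorphism satisfying (1), and (2) follows from \eqref{back}.
\end{proof}

Next we use $G$ to define an ultrafilter on the ground model product $\prod_{a<\kappa}\BB_{w\res a}$. Fix a normal measure $E$ on $\kappa_\eta$ in $V$. Let $p\in\PP^\eta$, let $u_0,\dots,u_m=w$ be its members of length at least $\eta$, and let $q_i$ be its arrow from $u_{i+1}$ to $u_i$. To each $u_i$ attach a variable $z_i=z_{u_i}$. ``For almost all $\vec z$\,'' means
\[
\forall^Ez_0\ \forall^{D_{u_1}}z_1\cdots\forall^{D_{u_m}}z_m.
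\]
For $i<m$, whatever holds for $F_{u_i}$-almost all $z_i$ holds for almost all $z_i$ in this sense. Adding unused variables does not change the meaning of the quantifier.

\begin{definition}
A \emph{shift} $p^*$ of $p$ is given by a choice in $V$, for each $i<m$ and $z<\nu_{u_{i+1}}$, of a supply $\langle A_\beta(z)\mid\ell(u_i)<\beta<\ell(u_{i+1})\rangle$ for $u_{i+1}$, such that every small $(t,r)\in A^p_\beta$ satisfies
\begin{equation}\label{follow}
\forall^{D_t}y\ \forall^{D_{u_{i+1}}}z\quad(t,r^{y,z})\in A_\beta(z).
\end{equation}
For almost all $\vec z$, we obtain a condition $p^*(\vec z)\in\PP$ from $p$ by replacing each $q_i$ with $q_i^{z_i,z_{i+1}}$, and the supply for $u_{i+1}$ with $\langle A_\beta(z_{i+1})\rangle_\beta$. The part $p\res u_0$ is unchanged.
\end{definition}

\begin{lemma}\label{mono}
Let $p\in\PP^\eta$.
\begin{enumerate}
\item Some shift $p^*$ of $p$ satisfies $p^*(\vec z)\le p$ for almost all $\vec z$.
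\item Given two shifts of $p$, there is a third which lies below both for almost all $\vec z$.
\item If $p'\le p$ and $p^*$ is a shift of $p$, then $p'$ has a shift $p'^*$ with $p'^*(\vec z)\le p^*(\vec z)$ for almost all $\vec z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $A_\beta(z)=A^p_\beta$. For (2), intersect the supplies.

We prove (3). Let $p^*$ be given by the sets $A_\beta(z)$. Only members of length at least $\eta$ need attention. For such members $t,u$ of $p'$, let $q^{\vec z}(t,u)$ be the composite of the shifted arrows of $p'$ from $u$ to $t$. Clause (2) of Definition \ref{poset} holds for almost all $\vec z$ by Lemma \ref{shift}.

If $t$ is a member of $p$ of length greater than $\eta$, put $A'_\beta(z)=A_\beta(z)$ on the interval of $t$ in $p'$. Then \eqref{follow} holds, since $A^{p'}_\beta\subseteq A^p_\beta$ there.

Now let $t$ be a new member, and let $u$ be the first member of $p$ after it. There is a small $(t,r)\in A^p_{\ell(t)}$ with $q^{p'}(t,u)\le r$. By Lemma \ref{shift} and \eqref{follow}, for almost all $\vec z$ we have $q^{\vec z}(t,u)\le r^{z_t,z_u}$, and therefore
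\begin{equation}\label{newnode}
(t,q^{\vec z}(t,u))\in A_{\ell(t)}(z_u).
\end{equation}
This is clause (3). Consider the sequence of sets $A_\beta(z_u)/q^{\vec z}(t,u)$, for $\beta$ in the interval of $t$ in $p'$. It lies in $V_{\kappa_{\ell(t)}}$ and depends only on $z_t$ and later variables. The measures for the later variables are $\kappa_{\ell(t)}^+$-complete. So for almost all $\vec z$, it equals a sequence $\langle A'_\beta(z_t)\rangle_\beta$ that depends on $z_t$ alone. By \eqref{newnode}, this is a supply for almost all $z_t$. For the other $z_t$ use any supply. This gives clause (4).

It remains to check \eqref{follow} for these sets. Let $(t',r')\in A^{p'}_\beta$ be small. There is a small $(t',r'')\in A^p_\beta$ with $r'\circ q^{p'}(t,u)\le r''$. For $D_{t'}$-almost all $y$ and almost all $z_t,\dots,z_u$, Lemma \ref{shift} and \eqref{follow} for $p^*$ give
\[
(r')^{y,z_t}\circ q^{\vec z}(t,u)\le(r'')^{y,z_u}\quad\text{and}\quad(t',(r'')^{y,z_u})\in A_\beta(z_u).
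\]
Hence $(t',(r')^{y,z_t})\in A'_\beta(z_t)$, as required.
\end{proof}

In $V[G]$, let $\mathcal W$ be the set of sequences $\langle x_a\mid a<\kappa\rangle\in V$, with $x_a\in\BB_{w\res a}$, such that for some $p\in G\cap\PP^\eta$ and some shift $p^*$ of $p$,
\[
p^*(\vec z)[z_w]\le x_{z_w}\quad\text{for almost all }\vec z.
\]
Membership in $\mathcal W$ depends only on the class of the sequence modulo $D$. By Lemma \ref{mono}, $\mathcal W$ is a proper filter, and it contains $\langle p[a]\rangle_a$ for every $p\in G\cap\PP^\eta$.

\begin{lemma}\label{decide}
Let $\chi<\kappa_\eta$. Suppose that $\langle x^\zeta_a\mid\zeta<\chi,\ a<\kappa\rangle\in V$, and that $\bigvee_\zeta x^\zeta_a=1$ in $\BB_{w\res a}$ for all large $a$. Then $\langle x^\zeta_a\rangle_a\in\mathcal W$ for some $\zeta$.
\end{lemma}
\begin{proof}
We argue by density in $V$. Let $p\in\PP^\eta$, with $u_i$ and $q_i$ as above. For large $a$, let $\sigma^m_a$ be a $\PP_{w\res a}$-name for the least $\zeta$ such that $x^\zeta_a$ is in the generic filter. Going down from $i=m-1$ to $i=0$, we strengthen the part of $p$ between $u_i$ and $u_{i+1}$, and define $\PP_{u_i}$-names $\sigma^i_y$, for $y<\kappa_{\ell(u_i)}$, for ordinals below $\chi$. We identify such names with $\chi$-sequences in $\BB_{u_i}$, so there are fewer than $\kappa_{\ell(u_i)}$ of them.

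Suppose that $\sigma^{i+1}_z$ is defined for almost all $z<\nu_{u_{i+1}}$. Let $\mathcal D_z\subseteq Q(u_i,u_{i+1})$ be the dense open set which Proposition \ref{prikry} gives for this name. For $i=m-1$ we apply the proposition to $w\res z$, noting that $Q(u_i,w\res z)=Q(u_i,w)$. Take $q_i'\supseteq q_i$ as in Lemma \ref{dense}. For almost all $z$ and all $y$, some pair $((q_i')^{y,z},\vec A(y,z))$ reduces $\sigma^{i+1}_z$ to a $\PP_{u_i}$-name. For fixed $y$, this name is the same for almost all $z$. Call it $\sigma^i_y$.

Choose a supply $\vec A(z)$ for $u_{i+1}$ on $(\ell(u_i),\ell(u_{i+1}))$ which is contained in each $\vec A(y,z)$ at all levels where the latter is defined. This is possible because there are only $\kappa_{\ell(u_i)}$ ordinals $y$. Replace $q_i$ by $q_i'$. Using (S4) and Remark \ref{persistent}, shrink the supply of $p$ for $u_{i+1}$ so that \eqref{follow} holds.

At the end, $\sigma^0_y$ is a fixed name $\sigma$ for $E$-almost all $y$. Strengthen $p\res u_0$ to force $\sigma=\zeta$ for some $\zeta$. We have obtained $p'\le p$ and a shift $p'^*$ such that for almost all $\vec z$,
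\[
p'^*(\vec z)[z_m]\Vdash\sigma^m_{z_m}=\sigma^{m-1}_{z_{m-1}}=\dots=\sigma^0_{z_0}=\zeta.
\]
So $p'$ forces that $\langle x^\zeta_a\rangle_a\in\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For a $\PP$-name $\dot X$ for a subset of $\theta$, put
\[
x_a(\dot X)=h_a(\langle\|\gamma\in\dot X\|\mid\gamma<\theta\rangle),
\]
and let $\mathcal U=\{\dot X^G\mid\langle x_a(\dot X)\rangle_a\in\mathcal W\}$. If $p\in G\cap\PP^\eta$ forces $\dot X\cap\dot Y\subseteq\dot Z$, then by Lemma \ref{hom},
\[
p[a]\wedge x_a(\dot X)\wedge x_a(\dot Y)\le x_a(\dot Z)\quad\text{for all large }a.
\]
Hence membership in $\mathcal U$ does not depend on the choice of name, and $\mathcal U$ is a proper filter. It contains all final segments of $\theta$ by Lemma \ref{hom}(1).

Let $\dot f$ name a function from $\theta$ to some $\chi<\kappa_\eta$. For $a\ge\eta$, the completeness of $h_a$ gives $\bigvee_{\zeta<\chi}x_a(\dot f^{-1}\{\zeta\})=1$. By Lemma \ref{decide}, $\dot f^G$ is constant on a set in $\mathcal U$. So $\mathcal U$ is a $\kappa_\eta$-complete ultrafilter in $V[G]$.

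For $\theta=\kappa$, this shows that $\kappa$ has cofinality at least $\kappa_\eta$ in $V[G]$. As $\eta$ was arbitrary, $\kappa$ is regular, and so inaccessible. Every regular $\theta\ge\kappa$ of $V[G]$ is regular in $V$, and so carries a $\kappa_\eta$-complete uniform ultrafilter for each $\eta$. By Theorem \ref{usuba}, $\kappa$ is almost strongly compact.
\end{proof}

\subsection{The failure of compactness}
For $\beta<\xi\le\kappa$, let $\pi_{\beta,\xi}$ be the union of the skeletons of the arrows $q^p(v_\beta,v_\xi)$, for those $p\in G$ that have both systems as members. This is a partial map from $I(v_\xi)$ to $I(v_\beta)$, and $\pi_{\alpha,\beta}\circ\pi_{\beta,\xi}=\pi_{\alpha,\xi}$. We can always add a point to the domain of $q(\emptyset)$, so by density $\pi_{\beta,\xi}$ maps all of $\nu_{v_\xi}$ into $\nu_{v_\beta}$.

\begin{lemma}\label{sep}
Let $\xi\le\kappa$ be a limit ordinal, and let $\langle d_\beta\mid\beta<\xi\rangle\in V$, with $d_\beta\in[I(v_\xi)]^{<\kappa_\beta}$. For all large $\beta<\xi$, the map $\pi_{\beta,\xi}$ is defined and injective on $d_\beta$, and $\pi_{\beta,\xi}\res d_\beta\in V$.
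\end{lemma}
\begin{proof}
Given a condition with member $v_\xi$, use (S2) to shrink its supply for $v_\xi$ so that $r$ separates $d_\beta$ for all $(t,r)\in A_\beta$. By clause (3) of Definition \ref{poset}, the resulting condition forces the conclusion.
\end{proof}

For limit $\xi\le\kappa$, a \emph{branch of length} $\xi$ is a function $g\in\prod_{\beta<\xi}\nu_{v_\beta}$ such that $\pi_{\alpha,\beta}(g(\beta))=g(\alpha)$ for all $\alpha<\beta<\xi$. Each $\gamma<\nu_{v_\xi}$ gives the branch $\beta\mapsto\pi_{\beta,\xi}(\gamma)$. These branches are distinct by Lemma \ref{sep}. If $\xi<\kappa$, then by Lemma \ref{cc} and \eqref{subsets}, $\nu_{v_\xi}$ is still a limit cardinal above $\mu_\xi$ in $V[G]$. Thus in $V[G]$,
\begin{equation}\label{many}
\text{for limit $\xi<\kappa$ there are more than $\mu_\xi^+$ branches of length $\xi$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
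If $\xi<\kappa$ has cofinality $\omega$, then $\mu_\xi$ is a singular strong limit cardinal in $V[G]$, and $2^{\mu_\xi}>\mu_\xi^+$ by \eqref{many}. These cardinals are unbounded in $\kappa$. Now apply Theorem \ref{bm}.
\end{proof}

Let $C$ be the club of limit ordinals $\xi<\kappa$ with $\mu_\xi=\xi$. For $b\in I(w)$, let $g_b$ be the partial function $\xi\mapsto\pi_{\xi,\kappa}(b)$.

\begin{lemma}\label{cover}
For every $g\in\prod_{\xi\in C}I(v_\xi)$ in $V[G]$, there is in $V$ a sequence of sets $Y_\xi\in[I(w)]^{\le\xi}$ such that $g(\xi)\in\pi_{\xi,\kappa}[Y_\xi]$ for all large $\xi\in C$.
\end{lemma}
\begin{proof}
Let $\dot g$ name such a function. For $\xi\in C$ and a node $t$ of length $\xi$, take a maximal antichain $\mathcal A_t\subseteq Q(t,w)$ such that for $r\in\mathcal A_t$, some $(r,\vec A(t,r))$ reduces $\dot g(\xi)$ to a $\PP_t$-name. By Lemma \ref{cc}, the set $Y(t,r)\subseteq I(t)$ of possible values of this name has size at most $\xi$. Put $Y(t,r')=Y(t,r)$ for $r'\le r$.

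Let $Y_\xi$ be the value at $(w\res\xi,k_\xi)$ of the $j_\xi$-image of this function. Then $|Y_\xi|\le\xi$, and $\hat k_\xi[j_\xi(Y_\xi)]=Y_\xi$. So the set of small $(t,r)$ with $Y(t,r)\subseteq\hat r[Y_\xi]$ is in $U^w_\xi$. It is also persistent.

Given a condition, shrink its last supply so that at each level $\xi\in C$ it is contained in an open set generated by such pairs. Shrink it further so that at each level $\beta$ it is contained in $A_\beta(t,r)$ for all $t$ with $\ell(t)\in C\cap\beta$ and all $r\in\mathcal A_t$. These are fewer than $\kappa_\beta$ requirements. The resulting condition forces $\dot g(\xi)\in\pi_{\xi,\kappa}[Y_\xi]$ for all $\xi\in C$ in its last interval.
\end{proof}

\begin{lemma}\label{branches}
In $V[G]$, every branch of length $\kappa$ is $g_\gamma$ for some $\gamma<\kappa$.
\end{lemma}
\begin{proof}
Let $g$ be such a branch, and take sets $Y_\xi$ as in Lemma \ref{cover}. We may assume $Y_\xi\subseteq I_0(w)=\kappa$. In $V$, enumerate each $Y_\xi$ in type at most $\xi$. Applying Fodor's lemma in $V[G]$ to the indices, we get a function $f:\kappa\to\kappa$ in $V$ and a stationary $S\subseteq C$ such that $g(\xi)=\pi_{\xi,\kappa}(f(\xi))$ for all $\xi\in S$.

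By Lemma \ref{sep}, for all large $\xi$ the map $e=\pi_{\xi,\kappa}\res f[\xi+1]$ is injective and belongs to $V$. Take such a $\xi\in S$ which is a limit point of $S$. The sequence of sets $d_\beta=\{e(f(\beta)),e(f(\xi))\}$, for $\beta<\xi$, is in $V$. If $\beta\in S\cap\xi$, then $\pi_{\beta,\xi}$ has constant value $g(\beta)$ on $d_\beta$. By Lemma \ref{sep} again, $f(\beta)=f(\xi)$ for all large $\beta\in S\cap\xi$.

So for stationarily many $\xi\in S$ there is a $\beta<\xi$ with $f(\beta)=f(\xi)$. By Fodor's lemma, $f$ has a constant value $\gamma$ on an unbounded subset of $S$. Then $g=g_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Work in $V[G]$. Lemma \ref{branches} is a $\Pi^1_1$ statement over $V_\kappa$, with predicates for the maps $\pi_{\alpha,\beta}$, $\alpha<\beta<\kappa$, and for the function $(\gamma,\beta)\mapsto g_\gamma(\beta)$. If $\kappa$ were weakly compact, it would reflect to some $\xi\in C$. Then every branch of length $\xi$ would be $g_\gamma\res\xi$ for some $\gamma<\xi$, contrary to \eqref{many}.

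Suppose that $\diamondsuit_\kappa$ holds. By the usual coding, there are partial functions $x_\xi$ on $\xi$, for $\xi\in C$, such that for every $b\in I(w)$ we have $x_\xi=g_b\res\xi$ for stationarily many $\xi$. By Lemma \ref{sep}, there is at most one $c\in I(v_\xi)$ such that $x_\xi(\beta)=\pi_{\beta,\xi}(c)$ for all large $\beta<\xi$. Let $g(\xi)$ be this $c$ if it exists, and $0$ otherwise. Take sets $Y_\xi$ for $g$ as in Lemma \ref{cover}. Since $|I(w)|>\kappa$ in $V$, there is a $b\in I(w)\setminus\bigcup_\xi Y_\xi$. For all large $\xi\in C$, the map $\pi_{\xi,\kappa}$ is defined and injective on $Y_\xi\cup\{b\}$, so $g_b(\xi)\ne g(\xi)$. But for such $\xi$, $x_\xi=g_b\res\xi$ would imply $g(\xi)=g_b(\xi)$. This is a contradiction, and the proof of Theorem \ref{main} is complete.
\end{proof}

Thus Question \ref{q} has a negative answer. We can also remove all strongly compact cardinals from the model.

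\begin{corollary}
Relative to a measurable limit of supercompact cardinals, it is consistent that the least almost strongly compact cardinal is inaccessible, that it lies above every weakly compact cardinal, and that no cardinal is strongly compact.
\end{corollary}
\begin{proof}
If there is an inaccessible cardinal above $\kappa$, cut the universe at the least one. This preserves the hypothesis on $\kappa$. Now apply Theorem \ref{main}.
\end{proof}

\section{Open Problems}\label{sec5}
By Menas' theorem, a measurable almost strongly compact cardinal is strongly compact. Theorem \ref{main} leaves open what happens between weak compactness and measurability.

\begin{question}
Can the least almost strongly compact cardinal be weakly compact but not measurable?
\end{question}

Our construction uses the supercompactness of each $\kappa_\xi$, and we do not know whether this much is needed.

\begin{question}
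Is the conclusion of Theorem \ref{main} consistent relative to one supercompact cardinal, or to one strongly compact cardinal?
\end{question}

\end{document}
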